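\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,enumerate}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\title[Rigidity and existence of inseparable coverings of RDPs]
{Rigidity and existence of purely inseparable coverings of rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A purely inseparable morphism of degree $p$ between rational double points (RDPs) is determined up to isomorphism by its source and target, apart from one series in characteristic $2$ where there are exactly two morphisms. Allowing arbitrary degree, we decide for every pair of RDPs but one whether a purely inseparable morphism exists. For $p\geq 7$ we also find the possible degrees, up to finitely many values for each pair.
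\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, a rational double point (RDP) is determined by its local fundamental group. This fails in characteristic $p$, where Artin \cite{Art77} computed these groups. One reason is that a finite purely inseparable morphism preserves the group but can change the singularity.

Matsumoto \cite[Theorem 1.1]{Mat22} listed the pairs of RDPs joined by such a morphism of degree $p$, extending his work on $\mu_p$-actions \cite{MatK3}. In one of his five cases the equations are obtained only up to unspecified terms of high degree, so the number of morphisms with given source and target is not determined. In arbitrary degree he showed that RDPs with isomorphic fundamental groups are joined by a purely inseparable morphism, provided the group is not dihedral in characteristic $2$ \cite[Corollary 4.2]{Mat22}. Related later work treats torsors over RDPs \cite{LMM} and the singularities of quotients by foliations \cite{Pos,Hir}. To our knowledge neither restriction has been removed.

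In this paper we eliminate the terms of high degree and classify the morphisms of degree $p$ up to isomorphism (Theorem \ref{thm:main}). We then drop the assumption on the degree (Theorems \ref{thm:any} and \ref{thm:degree}). In the dihedral case the fundamental group turns out to be insufficient, and a Lefschetz number gives a second invariant.

\bigskip

We fix an algebraically closed field $k$ of characteristic $p>0$. Following \cite{Mat22}, we call a complete local $k$-algebra of dimension $2$ an \emph{at most RDP} if it is smooth or an RDP. We write $\pi(B)$ for the \'etale fundamental group of its punctured spectrum.

Except in the phrase ``universal covering'', a \emph{covering} is a finite extension $B\supset B'$ of normal complete local $k$-algebras of dimension $2$ which is purely inseparable on fraction fields. Its \emph{type} is the ordered pair of isomorphism classes $(B,B')$. An isomorphism of coverings is a $k$-isomorphism of the larger rings which identifies the subrings. The \emph{dual} of a covering of degree $p^n$ is $B'\supset B^{p^n}$, again of degree $p^n$. For at most RDPs the dual has type $(B',B)$, because their equations are defined over $\mathbb F_p$.

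A covering of degree $p$ is the quotient by a derivation. We call it \emph{doubly fixed} if, both for it and for its dual, the derivation can be chosen so that its fixed locus is exactly the closed point. This is case (4) of \cite[Theorem 1.1]{Mat22}.

\begin{thm}\label{thm:main}
Let $B\supset B'$ be a covering of degree $p$ between at most RDPs.
\begin{enumerate}
\item If it is doubly fixed, then it or its dual is isomorphic to
\[ k[[x,y,z,w]]/(x^p-P(y^p,z,w),\ w-Q(x,y,z)) \]
over the image of $k[[y^p,z,w]]$, where $P,Q$ are exactly the polynomials in a row of Table \ref{table:main}.
\item The covering is determined up to isomorphism by its type, unless $p=2$ and the type is $(D_{4m}^m,D_{4m}^m)$ with $m\geq2$. For each of these types there are exactly two coverings, and they are dual to each other.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{Doubly fixed coverings, up to duality ($Y=y^p$)}\label{table:main}
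{\small
\begin{tabular}{lllllll}
\toprule
&$p$&$B$&$B'$&$P$&$Q$&\\
\midrule
1&$3$&$E_6^1$&$E_6^1$&$z^2+zw$&$y^2+yx$&\\
2&$3$&$E_6^0$&$E_8^1$&$z^2+zw$&$y^2+zx$&\\
3&$3$&$E_8^0$&$E_8^0$&$z^2+Yw$&$y^2+zx$&\\
\midrule
4&$2$&$D_{2m+2}^0$&$D_{2m'+2}^0$&$Yz+z^mw$&$zy+y^{m'}x$&$m,m'\geq2$\\
5&$2$&$D_{n+2m}^{n/2}$&$D_{2n}^{(n-m)^+}$&$Yz+z^n+z^mw$&$yx$&$m\geq1$, $n\geq2$\\
6&$2$&$D_{2m+3}^{1/2}$&$E_7^{(3-m)^+}$&$Yz+z^mw$&$y^3+zx$&$m\geq1$\\
7&$2$&$E_7^3$&$E_7^3$&$z^3+zw$&$y^3+yx$&\\
8&$2$&$E_7^2$&$E_8^3$&$z^3+zw$&$y^3+zx$&\\
9&$2$&$E_8^2$&$E_8^2$&$z^3+Yw$&$y^3+zx$&\\
\bottomrule
\end{tabular}}
\end{table}

Let $\Dih_l$ be the dihedral group of order $2l$, including $\Dih_1=\bZ/2\bZ$. For $p=2$ the RDPs with dihedral fundamental group are $E_8^2$ and $D_N^r$ with $4r\geq N$, and $l$ is then odd \cite{Art77}. We put
\begin{equation}\label{eq:Lambda}
\Lambda(E_8^2)=8,\qquad
\Lambda(D_N^r)=\begin{cases}N&\text{if }4r=N,\\ 2N-4r-1&\text{if }4r>N.\end{cases}
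\end{equation}

\begin{thm}\label{thm:any}
Let $B,B'$ be at most RDPs. If $p=2$, assume $\{B,B'\}\neq\{D_8^2,E_8^2\}$. A covering of type $(B,B')$ exists if and only if $\pi(B)\cong\pi(B')$ and, in case $p=2$ and this group is dihedral, $\Lambda(B)=\Lambda(B')$.
\end{thm}

Thus the exception in \cite[Corollary 4.2]{Mat22} is necessary. For each odd $l$, the RDPs with group $\Dih_l$ fall into infinitely many classes.

If $p\geq7$, the order of $\pi(B)$ is prime to $p$ and the universal covering of $B$ is of type $A_{p^e-1}$ for some $e\geq0$.

\begin{thm}\label{thm:degree}
Suppose $p\geq7$. Let $B,B'$ be at most RDPs with the same fundamental group $G$ and with universal coverings $A_{p^e-1}$, $A_{p^{e'}-1}$. Put $d=e+e'$ if one of $B,B'$ is of type $A$ and the other of type $D$, and $d=|e-e'|$ otherwise.
\begin{enumerate}
\item If $n+e+e'$ is even, a covering of type $(B,B')$ and degree $p^n$ exists if and only if $n\geq d$.
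\item If $n+e+e'$ is odd, there is no such covering unless $G$ is cyclic and the order $o$ of $p$ modulo $|G|$ is odd. In that case $n\geq e+e'+o$ is sufficient, and $n\geq\max\{e+e'+1,\ |e-e'|+o\}$ is necessary.
\end{enumerate}
\end{thm}

The two bounds in (2) agree if $o=1$ or $ee'=0$. For example, in characteristic $7$ there is a covering of type $(A_8,A_8)$ and degree $7^n$ exactly when $n\neq1$.

We do not settle the pair $\{D_8^2,E_8^2\}$, on which both invariants agree. Nor do we settle the values of $n$ between the two bounds in (2), or the exact degrees for $p\leq5$.

\begin{conv}
We use Artin's symbols as modified in \cite[Convention 1.2]{Mat22}. Thus for $p=2$, $m\geq1$ and $n\geq2$, the equation $z^2+xy^mz+x^2y+y^n$ defines $D_{n+2m}^{n/2}$. A smooth point is $A_0$, and $D_3=A_3$. We write $q^+=\max\{q,0\}$. The maximal ideals of $B$ and $B'$ are $\mm$ and $\mm'$. The symbol $*$ in a formula stands for an unspecified unit.
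\end{conv}

Section \ref{sec:prelim} sets up the coordinates. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and the other two theorems in Section \ref{sec:any}.

\section{Preliminaries on frames}\label{sec:prelim}

\subsection{Frames and their existence}

\begin{defn}
A \emph{frame} of a covering $B\supset B'$ of degree $p$ consists of $x,y\in B$ and $z,w\in B'$ such that, with $Y=y^p$,
\[ \mm=(x,y,z),\qquad \mm'=(w,z,Y),\qquad w\in\mm^2,\qquad x^p\in\mm'^2. \]
\end{defn}

The map $(x,y,z,w)\mapsto(w,z,y^p,x^p)$ is a bijection onto the frames of the dual covering. The word ``dually'' refers to this symmetry. A frame remains a frame if we replace $x$ by an element of $*x+(z)+\mm^2$, or $y$ by an element of $*y+(x,z)$. The dual statement holds for $w$ and $z$.

We use Matsumoto's classification in the following form.

\begin{thm}[{\cite[Theorem 1.1]{Mat22}}]\label{thm:M}
Let $B\supset B'$ be a covering of degree $p$ between at most RDPs.
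\begin{enumerate}[(a)]
\item If it is not doubly fixed, then it is isomorphic to a member of an explicit list which contains one covering for each of the following types and their reverses:
\begin{itemize}
\item $(A_{m-1},A_{pm-1})$; $(A_{l-1},A_{l-1})$ for $l\mid p-1$; $(D_{m+2},D_{pm+2})$ for $p>2$;
\item $(A_0,E_8^0)$ for $p\leq5$; $(A_0,E_6^0)$, $(A_1,E_7^0)$, $(E_7^1,E_7^1)$ for $p=3$;
\item $(A_0,D_{2m}^0)$, $(A_1,D_{2m+1}^{1/2})$, $(A_2,E_6^0)$, $(A_0,E_7^0)$ for $p=2$.
\end{itemize}
\item If it is doubly fixed, then $p\leq3$, both rings are of type $D$ or $E$, and a frame exists. For $p=3$ there is a frame with relations $x^3=P(Y,z,w)$ and $w=Q(x,y,z)$, where the power series $P$ contains the term $z^2$ and $Q$ contains the term $y^2$.
\end{enumerate}
\end{thm}

The polynomials in Table \ref{table:main} are those of \cite[Table 3]{Mat22} with the unspecified terms omitted, and their types are recorded there.

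\subsection{Changes of frames}

For monomials $M_i$ in $x,y,z$, we write $w\sim M_1+M_2$ if $w=*M_1+*M_2$ in $B$. Terms in $\mm\cdot(w,M_1,M_2)$ can be absorbed into the units, and we do so without comment. For monomials $N_i$ in $Y,z,w$, the notation $x^p\sim N_1+N_2$ has the same meaning in $B'$.

\begin{lem}\label{lem:scale}
Suppose a frame satisfies $w\sim M_1+M_2$ and $x^p\sim N_1+N_2$. Let $A$ be the matrix of exponents of $x,y$ in $M_1,M_2$, and $A'$ that of $z,w$ in $N_1,N_2$. If $A$ and $A'$ are invertible modulo $p$, then after multiplying $x,y,z,w$ by units we have $w=M_1+M_2$ and $x^p=N_1+N_2$.
\end{lem}

\begin{proof}
Put $U=(B^*)^2\times(B'^*)^2$. Multiplying the frame by $g\in U$ multiplies
$(M_1/w,M_2/w,N_1/x^p,N_2/x^p)$ by $\Phi(g)$, where $\Phi$ is the monomial map with an integer matrix
$\left(\begin{smallmatrix}A&C\\ pC'&A'\end{smallmatrix}\right)$.
We need $\Phi\colon U\to U$ to be surjective.

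Its determinant is prime to $p$, so it is surjective on $(k^*)^4$. The inverse matrix has entries in $\bZ_p$, and its lower left block is divisible by $p$. Since $B^p\subset B'$, this inverse acts on the $\bZ_p$-module $(1+\mm)^2\times(1+\mm')^2$. Hence $\Phi$ is bijective on that module.
\end{proof}

\begin{lem}\label{lem:factor}
Let $(R,\mm)$ be a complete local $k$-algebra with $\mm=(r,s,t)$ and $\gr R=k[r,s,t]/(t^2)$. Let $f\in\mm^2$ have quadratic part $\ell_1\ell_2$ modulo $t$, where $\ell_1,\ell_2$ are independent linear forms in $r,s$. Then $f=f_1f_2$ with $f_i\equiv\ell_i$ modulo $(t)+\mm^2$.
\end{lem}

\begin{proof}
For suitable $c_i\in k$, the elements $a_i=\ell_i+c_it$ satisfy $f\equiv a_1a_2$ modulo $\mm^3$. We have $\mm^{j+1}=(a_1,a_2)\mm^j$ for $j\geq1$. So for $j\geq2$ an error in $\mm^{j+1}$ can be moved into $\mm^{j+2}$ by adding elements of $\mm^j$ to the factors. This process converges.
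\end{proof}

\begin{lem}\label{lem:RDP}
Suppose $k[[x,y,z]]/(F)$ is an RDP.
\begin{enumerate}
\item For any positive integral weights on $x,y,z$, some monomial of $F$ has weight less than the sum of the three weights.
\item Suppose $F=x^2+xF_1(y,z)+F_0(y,z)$ with $\ord F_1\geq2$ and $\ord F_0\geq3$. Then the cubic part of $F_0$ is nonzero. The RDP is of type $E$ if this part is a cube, and of type $D$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
These are standard. An RDP is resolved by blowing up double points, so the pair formed by the ambient space and $F=0$ is canonical. Applying this to the weighted blow-up gives (1). For (2), see \cite[Section 24]{Lip} or the equations in \cite{Art77}.
\end{proof}

When we apply this lemma, we use that any relation of order $2$ among three generators of the maximal ideal is a defining equation.

\section{Proof of classification}\label{sec:proof}

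\subsection{Reduction part}

We first deduce part (2) of Theorem \ref{thm:main} from part (1). No type in Theorem \ref{thm:M}(a) occurs in Table \ref{table:main}, so we only need to compare the rows and their duals. Rows 1, 3, 7 and 9 are self-dual, and duality interchanges $m$ and $m'$ in row 4.

The only other repetition of a type is between row 5 with parameters $(m,n)$ and the dual of row 5 with parameters $(m_1,n_1)$. It requires
\[ n+2m=2n_1,\quad n=2(n_1-m_1),\quad n_1+2m_1=2n,\quad n_1=2(n-m). \]
This means $n=n_1=2m=2m_1$, and the type is $(D_{4m}^m,D_{4m}^m)$.

For $m=1$, replacing $x$ by $x+z$ gives the self-dual form $P=Yz+zw$, $Q=zy+yx$. Suppose $m\geq2$. The derivations of $B$ over $B'$ and of $B'$ over $B^2$ are generated by
\[ D(x,y,z)=(x,y,0),\qquad D'(w,z,Y)=(Y+mz^{m-1}w,\ z^m,\ 0) \]
respectively, since these vanish along no divisor. Now $D'$ is nilpotent on the cotangent space and $D$ is not. So the covering is not isomorphic to its dual.

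To prove part (1), it suffices to find a frame satisfying $x^p=P$ and $w=Q$ for some row. Indeed, $B$ is then a quotient of the two-dimensional domain in the statement, hence equal to it, and $B'$ is topologically generated by $Y,z,w$. All the pairs of monomials obtained below satisfy the hypothesis of Lemma \ref{lem:scale}.

\subsection{Case of characteristic $3$}

Take a frame as in Theorem \ref{thm:M}(b). Then $z^2\in\mm^3$, so $\gr B=k[x,y,z]/(z^2)$. The quadratic part of $w$ modulo $z$ is a form $q(x,y)$ with $q(0,1)\neq0$. We claim that replacing $x$ by an element of $*x+(z)$ and $y$ by an element of $*y+(x,z)$ gives
\begin{equation}\label{eq:three}
w\sim y^2+yx\qquad\text{or}\qquad w\sim y^2+zx .
\end{equation}

Suppose $q$ has rank $2$. By Lemma \ref{lem:factor} we have $w=f_1f_2$, and both linear factors of $q$ involve $y$. Take $f_1$ as the new $y$. Then $f_2=*y+\tilde x$ with $\tilde x\in *x+(z)$, and we take $\tilde x$ as the new $x$.

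Suppose $q$ has rank $1$. By Weierstrass preparation and completing the square in $y$, we may assume $w=*(y^2+\phi(x,z))$, where $\phi\in(x,z)^2$ has no term $x^2$. Since $x^3\in\mm'^2\subset(z^2)+\mm(y^2,w)$, we obtain
\[ w=*y^2+z\tilde x,\qquad \tilde x\in(x,z). \]
If $\tilde x\in(z)+x\mm$, then cubing gives $w^3-*Y^2\in\mm'^6$. This contradicts Lemma \ref{lem:RDP}(1) for the weights $3,2,1$ on $Y,w,z$. Hence $\tilde x\in *x+(z)$, and the claim follows.

These changes only multiply the dual quadratic form by a nonzero constant. So we may apply the dual claim and obtain $x^3\sim z^2+zw$ or $x^3\sim z^2+Yw$. This replaces $w$ by an element of $*w+(Y)$ and $z$ by an element of $*z+(w,Y)$. It preserves \eqref{eq:three}, because $Y\in\mm y^2$ and $xw\in\mm w$. Lemma \ref{lem:scale} now gives one of rows 1--3 or the dual of row 2.

\subsection{Case of characteristic $2$: the cubic forms}

Call a frame \emph{reduced} if $x^2\in\mm^3$ and $w^2\in\mm'^3$. Since $x^2\in\mm'^2\subset kz^2+\mm^3$, and dually, we obtain a reduced frame by adding constant multiples of $z$ to $x$ and of $Y$ to $w$. Then $B$ is free over $k[[y,z]]$ with basis $1,x$, and $B'$ is free over $k[[Y,z]]$ with basis $1,w$. As in \cite[Section 3.3]{Mat22}, write
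\[ x^2=P_0(Y,z)+P_1(Y,z)w,\qquad w=Q_0(y,z)+Q_1(y,z)x . \]
Since the frame is reduced, $P_0$ has no term $z^2$ and $Q_0$ has no term $y^2$.

Let $\alpha,\beta,\gamma,\delta$ be the coefficients of $yz$ in $Q_0$, of $Yz$ in $P_0$, of $y$ in $Q_1$, and of $z$ in $P_1$. The equation of $B$ is $x^2+P_1Q_1x+P_0+P_1Q_0$. The cubic part of $P_0+P_1Q_0$ is $z(\beta y^2+\alpha\delta yz+cz^2)$ for some $c\in k$. Lemma \ref{lem:RDP}(2) and duality give, for every reduced frame,
\begin{equation}\label{eq:types}
\begin{aligned}
B\text{ is of type }D&\iff \beta\neq0\text{ or }\alpha\delta\neq0,\\
B'\text{ is of type }D&\iff \alpha\neq0\text{ or }\beta\gamma\neq0.
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{eq:notcubic}
w\notin\mm^3,\qquad\text{and dually}\qquad x^2\notin\mm'^3 .
\end{equation}
Indeed, $w\in\mm^3$ would give $w^2\in(P_0+P_1w,Y,z^2)^3$. This contradicts Lemma \ref{lem:RDP}(1) for the weights $3,2,1$ on $w,Y,z$.

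Duality interchanges the conditions $\alpha\neq0$ and $\beta\neq0$. So it suffices to treat the cases $\beta\neq0$ and $\alpha=\beta=0$.

\subsection{Case of characteristic $2$ with $\beta\neq0$}

Here $B$ is of type $D$. An RDP of type $D$ contains two smooth curves with distinct tangents, namely two coordinate axes in Artin's equations. In a reduced frame their tangents span the plane $x=0$. So $z$ is a uniformizer on one of them.

If $B'$ is of type $D$, then dually there is a surjection $B'\to k[[Y]]$ sending $Y$ to $Y$. Taking square roots extends it to $B\to k[[y]]$, which defines a curve $\Gamma\subset\Spec B$. As the frame is reduced, $x|_\Gamma\in y^2k[[y]]$ and $w|_\Gamma\in Y^2k[[Y]]$. We subtract these series from $x$ and $w$, so that both vanish on $\Gamma$. This does not change $\beta$. If $B'$ is of type $E$ we skip this step, and statements about $\Gamma$ are to be ignored.

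The quadratic part of $x^2\in\mm'^2$ modulo $w$ is $Y(\beta z+cY)$ for some $c\in k$. By Lemma \ref{lem:factor} we may change $z$ so that $x^2=zh$ with $h\equiv Y$ modulo $(w)+\mm'^2$. Since $h|_\Gamma\neq0$, the new $z$ vanishes on $\Gamma$.

Choose a smooth curve $C\subset\Spec B$ with uniformizer $z$. Subtract from $x,y,w$ their restrictions to $C$, which lie in $z^2k[[z]]$, $zk[[z]]$, $z^2k[[z]]$ respectively. We have arranged the following.
\begin{quote}
$(\dagger)$ The frame is reduced, $\beta\neq0$, and $x^2\in zB'$. The elements $x,y,w$ vanish on $C$, and $x,z,w$ vanish on $\Gamma$.
\end{quote}
This condition is preserved by the substitutions
\begin{equation}\label{eq:allowed}
y\mapsto *y+gx,\qquad x\mapsto x+gyz,\qquad w\mapsto w+g'Yz\qquad(g\in B,\ g'\in B').
\end{equation}

Under $(\dagger)$ the element $x^2/z$ vanishes on $C$, so it equals $*Y+\rho(z)w$ for some series $\rho$. If $\rho=0$, then $x/y\in B$ by normality, which is impossible. Hence $(\dagger)$ implies
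\begin{equation}\label{eq:PD}
x^2\sim Yz+z^mw\quad\text{for some }m\geq1 .
\end{equation}
It remains to normalize $w$ using only \eqref{eq:allowed}.

Since $w\in(x,y)$, we have $w\equiv a(z)y+b(z)x$ modulo $(x,y)^2$, with $a,b\in zk[[z]]$. These are not both zero, for otherwise the equation of $B$ would lie in $(x,y)^2$ and $B$ would be singular along $C$. If $\ord a\leq\ord b$, replace $y$ by $y+(b/a)x$. Otherwise replace $x$ by $x+(a/b)y$. By \eqref{eq:PD} we have $x^2\in(y^2z)+\mm w$, so we obtain
\begin{equation}\label{eq:QD}
*w=z^j\xi+g_1xy+g_2y^2,\qquad \xi\in\{x,y\},\quad j\geq1,\quad g_i\in B.
\end{equation}

\emph{Suppose $B'$ is of type $D$.} Restriction to $\Gamma$ shows $g_2\in(x,z)$. After changing $g_1$ we may assume $g_2\in(z)$.

First let $z^j\xi=zy$. Write $g_1\equiv g_0(y)$ modulo $(x,z)$. Since $x^2\in z\mm$, we get $*w=*zy+g_0(y)xy$. If $g_0=0$, then $*y=w/z$ lies in $B\cap\Frac B'=B'$. This is impossible because $\mm'\subset kz+\mm^2$. Thus $w\sim zy+y^{m'}x$ with $m'\geq1$.

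Now let $z^j\xi\neq zy$. Then $\alpha=0$, so $\gamma\neq0$ by \eqref{eq:types}, and $g_1$ is a unit. If $\xi=y$, replacing $x$ by $x+(g_2/g_1)y$ gives $w\sim z^jy+yx$. If $\xi=x$, we use $y^2z\in(x^2)+\mm w$ to write $*w=x(z^j+g_1y+g_3x)$. Replacing $y$ by $g_1y+g_3x$ gives $w\sim z^jx+yx$.

\emph{Suppose $B'$ is of type $E$.} Then $\alpha=\gamma=0$ by \eqref{eq:types}. As the frame is reduced, we get $g_1,g_2\in\mm$, and \eqref{eq:notcubic} forces $z^j\xi=zx$. We have
\[ g_1xy\in(x^2y,\ xy^2,\ xyz)\subset\mm\cdot(y^2,zx,w). \]
Therefore $w=*zx+y^2(c(z)+\tilde y)$ with $c\in zk[[z]]$ and $\tilde y\in(x,y)$. Replacing $w$ by $w+Yc(z)$ removes $c$.

If $\tilde y\in(x)+y\mm$, then $w^2\in\mm'^4$, contrary to Lemma \ref{lem:RDP}(2). So $\tilde y\in *y+(x)$. Then $y^2\tilde y\in *\tilde y^3+(x^2\tilde y)$. Taking $\tilde y$ as the new $y$ and using \eqref{eq:PD} in the new frame, we get $w\sim y^3+zx$.

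\medskip

By Lemma \ref{lem:scale} we may now assume that $P=Yz+z^mw$ and that $Q$ is one of
\[ zy+y^{m'}x,\qquad y(x+z^j),\qquad x(y+z^j),\qquad y^3+zx. \]
The last is row 6. The second and third become row 5, with $n=2j$ and $n=2j+1$, on replacing $x$ by $x+z^j$ and $y$ by $y+z^j$ respectively. The first is row 4 if $m,m'\geq2$. If $m'=1$ it equals the second with $j=1$, and if $m=1$ the same holds for its dual.

\subsection{Case of characteristic $2$ with $\alpha=\beta=0$}

Adding constant multiples of $z^2$ to $w$ and of $y^2$ to $x$, we remove the quadratic parts of $Q_0$ and $P_0$. Put $J=x\mm^2+\mm^4$ and $J'=w\mm'^2+\mm'^4$. Then
\begin{equation}\label{eq:E}
w\equiv\ell(y,z)x+q(y,z)\pmod J,\qquad x^2\equiv\ell'(z,Y)w+q'(z,Y)\pmod{J'},
\end{equation}
with linear forms $\ell,\ell'$ and cubic forms $q,q'$. By \eqref{eq:notcubic}, $\ell$ and $\ell'$ are nonzero. By Lemma \ref{lem:RDP}(2), $q'$ contains $z^3$ and $q$ contains $y^3$.

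For $c\in k$, the substitutions
\begin{equation}\label{eq:harmless}
y\mapsto y+cz,\qquad x\mapsto x+cz^2,\qquad w\mapsto w+cz^3
\end{equation}
do not affect the second congruence in \eqref{eq:E}. Their duals do not affect the first. Using them, and scaling by constants as in Lemma \ref{lem:scale}, we may assume $\ell\in\{y,z\}$, $\ell'\in\{z,Y\}$, and
\[ q=y^3+a_1y^2z+a_2yz^2+a_3z^3,\qquad q'=z^3+a_1'z^2Y+a_2'zY^2+a_3'Y^3 . \]

Put $(I,i)=(a_1,1)$ if $\ell=y$, and $(I,i)=(a_2+a_1^2,2)$ if $\ell=z$. If $I=0$, the substitutions \eqref{eq:harmless} reduce $q$ to $y^3$ without changing $\ell$. Dually, put $(I',i')=(a_1',1)$ if $\ell'=z$, and $(I',i')=(a_2'+a_1'^2,2)$ if $\ell'=Y$.

Now replace $x$ by $x+syz$ and $w$ by $w+tYz$, where $s,t\in k$. This adds $s\ell yz+ty^2z$ to $q$ and $s^2Yz^2+t\ell'Yz$ to $q'$. Hence
\[ I\mapsto I+s+t^i,\qquad I'\mapsto I'+t+s^{2i'}. \]
Choose a root $t$ of the nonconstant polynomial $I'+t+(I+t^i)^{2i'}$, and put $s=I+t^i$. Then both quantities vanish. So we may assume $q=y^3$ and $q'=z^3$.

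Next consider changes of the form
\begin{equation}\label{eq:final}
\tilde x\in *x+(z^2),\qquad \tilde y\in *y+(x,z^2),\qquad \tilde w\in w+z^4B'.
\end{equation}
For these we have $\tilde x^2\in *x^2+(z^4)$ and $\tilde y^2\in *Y+(x^2,z^4)$ in $B'$. So they preserve the second congruence in \eqref{eq:E}, up to nonzero constant factors in its two terms. They also preserve the relation $x^2\sim z^3+\ell'w$ if it holds.

We claim that, given the first congruence up to such factors, some change \eqref{eq:final} yields $w\sim y^3+\ell x$.

Suppose $\ell=y$. Take $Q_1(y,z)$ as the new $y$. Then $w=yx+Q_0$, where
\[ Q_0=*y^3+yz^2g(y,z)+z^4\phi(z). \]
We put $\tilde x=x+z^2g$ and $\tilde w=w+z^4\phi$.

Suppose $\ell=z$. With $\nn=(y,z)k[[y,z]]$ we have
\[ J=\nn^2x+\nn^4\subset\mm zx+(z^3)+\mm y^3+y^2(x,z^2). \]
Hence $w=z\tilde x+y^2\tilde y$ with $\tilde x,\tilde y$ as in \eqref{eq:final}. Now $y^2\tilde y\in *\tilde y^3+\tilde y\cdot(x^2,z^4)$, and $x^2\in(z^3)+\mm(\tilde y^2,w)$ by the second congruence. After adding an element of $(z^2)$ to $\tilde x$, we get $w\sim\tilde y^3+z\tilde x$. This proves the claim.

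Apply first the dual of the claim and then the claim itself. We obtain both $x^2\sim z^3+\ell'w$ and $w\sim y^3+\ell x$. Lemma \ref{lem:scale} gives one of rows 7--9 or the dual of row 8. This completes the proof of Theorem \ref{thm:main}.

\section{Coverings of arbitrary degree}\label{sec:any}

A covering is a universal homeomorphism. Hence a covering between at most RDPs identifies their fundamental groups, and it induces an equivariant covering of the same degree between their universal coverings. By duality, being joined by a covering is an equivalence relation on at most RDPs.

\subsection{Lefschetz numbers}

Let $R$ be a covering of some $S=k[[u,v]]$. Let $\sigma$ be a $k$-automorphism of $R$ whose fixed scheme is supported at the closed point. Put
\[ \Lambda(\sigma,R)=\frac{\dim_k R/(\sigma u-u,\ \sigma v-v)}{[R:S]}, \]
where $[R:S]$ is the degree. This is finite, because $S$ contains $R^{p^j}$ for large $j$. For $R=S$ it is the classical local term of the Lefschetz formula.

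\begin{lem}\label{lem:Lefschetz}
The number $\Lambda(\sigma,R)$ is independent of $S$. If $R\supset R'$ is a covering with $\sigma(R')=R'$, then $\Lambda(\sigma,R')=\Lambda(\sigma,R)$.
\end{lem}

\begin{proof}
Two choices $S_1,S_2$ both contain $S_1^{p^j}$ for large $j$. So it suffices to compare two choices $S\supset S'$. Put $T=S\mathbin{\hat\otimes}_kS$, a regular local ring of dimension $4$. Regard $R$ as a finite $T$-module through $(\mathrm{id},\sigma)$.

Let $I$ and $I'$ be the ideals of $T$ generated by the elements $s\otimes1-1\otimes s$ with $s\in S$ and $s\in S'$ respectively. Each is generated by two elements which form a regular sequence on $T$ and on $R$. Thus Serre's intersection multiplicities are
\[ \chi(R,T/I)=\dim_kR/IR,\qquad \chi(R,T/I')=\dim_kR/I'R. \]
The module $T/I'=S\otimes_{S'}S$ has the same support as $T/I$, since $S\supset S'$ is purely inseparable. It therefore has a filtration whose quotients are $[S:S']$ copies of $T/I$ and some modules of dimension at most $1$. The latter contribute $0$ by Serre's vanishing theorem \cite[Chapter V]{Ser}. Hence $\dim_kR/I'R=[S:S']\dim_kR/IR$, which proves the first assertion.

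For the second, choose $S\subset R'$. Both $R$ and $R'$ are Cohen--Macaulay, so extending a parameter ideal from $R'$ to $R$ multiplies its colength by $[R:R']$.
\end{proof}

\begin{lem}\label{lem:values}
Let $p=2$, let $B$ be an RDP with dihedral fundamental group, and let $R$ be its universal covering. For each involution $\sigma\in\pi(B)$, the number $\Lambda(\sigma,R)$ equals $\Lambda(B)$ as given in \eqref{eq:Lambda}.
\end{lem}

\begin{proof}
The involutions in $\Dih_l$ are conjugate for odd $l$, so we may treat just one.

For $D_{4m}^m$ and $E_8^2$ we use Artin's description \cite{Art75}. Let $(a,b)=(x,y^m)$ and $(a,b)=(y^2,x)$ respectively, and put
\[ R=k[[x,y]][u,v]/(u^2+au+x,\ v^2+bv+y)=k[[u,v]]. \]
The involution $\sigma(u,v)=(u+a,v+b)$ is free outside the closed point. Its invariant ring is generated by $x$, $y$ and $z=ub+va$, with the relation $z^2+abz+a^2y+b^2x=0$. This ring is $B$. Hence $\Lambda(\sigma,R)=4\dim_kk[[x,y]]/(a,b)$, which is $4m$ and $8$ respectively.

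Now let $B=D_N^r$ with $4r>N$. Write $N-2r=2m$ and $4r-N=lq$, with $l$ odd and $q$ a power of $2$. Define $y\in k[[v]]$ by $v^2+y^mv=y$, and put
\[ R=k[[s,t,v]]/(st-y^q),\qquad \sigma(s,t,v)=(t,s,v+y^m). \]
Then $\sigma y=y=v\cdot\sigma v$, and $\epsilon=v/\sigma v$ is a unit. With $t'=\epsilon^qt$ the equation becomes $st'=v^{2q}$. Thus $R$ is a covering of $S=k[[s,t']]$ of degree $2q$, and in particular it is simply connected.

The involution $\sigma$ and the maps $(s,t)\mapsto(\zeta s,\zeta^{-1}t)$ with $\zeta^l=1$ generate $\Dih_l$. This group acts freely outside the closed point. The invariants $x=s^l+t^l$, $y$ and $z=vx+y^ms^l$ satisfy
\[ z^2+xy^mz+x^2y+y^{2m+lq}=0, \]
which is the equation of $B$. Since $\dim_kR/(x,y)=4l$, they generate the invariant ring. So $R$ is the universal covering of $B$.

We have $\sigma s-s=s+t$. Modulo this element,
\[ \sigma t'-t'\equiv s(\epsilon+\epsilon^{-1})^q=s\,y^{(2m-1)q}. \]
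In $R/(s+t)=k[[s,v]]/(s^2-y^q)$, the elements $s$ and $y$ have colengths $2q$ and $4$. Therefore
\[ \Lambda(\sigma,R)=\frac{2q+4q(2m-1)}{2q}=4m-1=2N-4r-1.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Necessity follows from Lemmas \ref{lem:Lefschetz} and \ref{lem:values}. Unless $p=2$ and the group is dihedral, sufficiency is \cite[Corollary 4.2]{Mat22}.

Suppose $p=2$, both groups are $\Dih_l$, and $\Lambda(B)=\Lambda(B')$. If this number is even, then $B\cong B'$, because we excluded $\{D_8^2,E_8^2\}$. If it equals $4m-1$, then both RDPs have the form $D_{n+2m}^{n/2}$ with $n-2m$ equal to $l$ times a power of $2$. Row 5 of Table \ref{table:main} joins such an RDP to the one with the same $m$ and with $n-2m$ doubled. Composing these coverings or their duals joins $B$ to $B'$.
\end{proof}

\subsection{Coverings between RDPs of type $A$}

From now on $p\geq7$. In this subsection $B\supset B'$ is a covering of degree $p^n$ and type $(A_{N-1},A_{N'-1})$, where $N=lp^e$, $N'=lp^{e'}$ and $p\nmid l$. Put $M=n+e-e'$.

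Grade $S=k[[u,v]]$ by $\bZ/N\bZ$, with $\deg u=1$ and $\deg v=-1$. Identify $B$ with the part of degree $0$, and write $B'=k[[x',y',z']]/(x'y'-z'^{N'})$. The two components of the divisor of $z'$ pull back to the divisors of homogeneous elements $f_1,f_2\in S$. We choose them so that
\[ z'=f_1f_2,\qquad x'=*f_1^{N'},\qquad y'=*f_2^{N'}. \]
Since $\dim_kS/(x',y')=Np^nN'$, their intersection number is
\begin{equation}\label{eq:int}
(f_1\cdot f_2)=p^M .
\end{equation}
Passing to the universal coverings shows that $S$ is a covering of the smooth ring $S'=k[[x'^{1/l},y'^{1/l}]]$. In particular, each $f_i$ is a unit times a power of an irreducible element.

\begin{lem}\label{lem:short}
Suppose $l=1$ and $n<e+e'$. Then $n+e+e'$ is even, $n\geq|e-e'|$, and the pullback $\Cl(B')\to\Cl(B)$ is nonzero.
\end{lem}

\begin{proof}
Put $\gamma=\deg f_1$, $a_i=\ord f_i(u,0)$ and $b_i=\ord f_i(0,v)$, allowing the value $\infty$. The finite values among these satisfy $a_1\equiv b_2\equiv\gamma$ and $a_2\equiv b_1\equiv-\gamma$ modulo $N$. Each $f_i$ has a Newton polygon with at most one compact edge. So
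\[ p^M\geq\min\{a_1b_2,\ a_2b_1\}, \]
with equality if the two products differ.

The larger product is at least $N^2/4$, and both are at least $N^2$ if $\gamma=0$. Our hypothesis gives $p^M\leq N^2/p<N^2/4$. Hence $\gamma\neq0$, which says that the map of class groups is nonzero. It also follows that the products differ, so we may assume $p^M=a_1b_2$.

Now $a_1$ and $b_2$ are powers of $p$ with the same nonzero residue modulo $p^e$. So they are equal, and $M$ is even. Since $M\geq0$, we have $n\geq e'-e$. Since $N'\gamma=0$ in $\bZ/N\bZ$, we have $M/2\geq e-e'$, that is, $n\geq e-e'$.
\end{proof}

The next lemma plays the role that Reidemeister's classification plays for lens spaces. Its proof uses the resolution of a plane branch instead of torsion.

\begin{lem}\label{lem:odd}
Suppose $e=0$ and $M$ is odd. Then the order $o$ of $p$ modulo $l$ is odd, and $o\leq M$.
\end{lem}

\begin{proof}
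By \eqref{eq:int} we may take $f_1=f^{p^a}$ with $f$ irreducible and homogeneous. Let $C$ be the branch $f=0$, so that $(C\cdot f_2)=p^{M-a}$.

We recall the structure of the minimal embedded resolution of $C$, which is the same in all characteristics \cite{Spi,GP}. The dual graph of the total transform is a tree with trivalent vertices $E_1,\dots,E_g$ and ends $L_0,\dots,L_g,C$. Here $L_0$ is the first exceptional curve, and the three branches at $E_i$ lead to $L_0$, $L_i$ and $C$. A \emph{curvette} of an exceptional curve is a branch whose strict transform meets the exceptional divisor transversally, at a point of that curve only. Let $h_i$ define a curvette of $L_i$, and put $h_{g+1}=f$. Then $h_0,h_1$ are coordinates. If $C$ is smooth, we take $g=0$ and let $h_0$ be a coordinate transversal to $C$.

There are integers $n_i,b_i\geq2$ with the following properties, where $\rho_i=n_1\cdots n_i$ and $\rho_0=b_0=1$.
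\begin{enumerate}[(i)]
\item The semigroup of $C$ is generated by the increasing sequence $\beta_i=b_i\rho_g/\rho_i$ ($0\leq i\leq g$), and $(C\cdot h_0)=\rho_g$. In particular $b_i>n_ib_{i-1}$.
\item The orders of $h_0,h_i,h_{i+1}$ along $E_i$ are $\rho_i,b_i,n_ib_i$.
\item Let $0\neq h\in S$. If the strict transform of $h=0$ misses the branch at $E_i$ leading to $L_i$, then $n_i\mid\ord_{E_i}h$. If it misses the branch leading to $L_0$, then $b_i\mid\ord_{E_i}h$.
\end{enumerate}
The numbers $n_i$ and $b_i$ are the determinants of these two branches, and (iii) is Cramer's rule for the unimodular intersection matrix (cf.\ \cite{EN}).

\emph{Step 1: for each $i$, one of $n_i,b_i$ is a power of $p$.}
For an exceptional prime divisor $E$ over $S$, let $X_E\to\Spec S$ be the normal modification whose only exceptional curve is $E$. It is obtained from a resolution by contracting the other curves \cite[Section 27]{Lip}. For a point $P\in E$, let $\iota(P)$ be the prime-to-$p$ part of the greatest common divisor of the numbers $\ord_Eh$, where $h$ runs over the nonzero elements of $S$ whose strict transform misses $P$.

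Let $E'$ be the corresponding divisor over $S'$. The normalization of $X_{E'}$ in $\Frac S$ is $X_E$, and $X_E\to X_{E'}$ is a homeomorphism. It preserves $\iota$, since $S^{p^j}\subset S'\subset S$ for large $j$.

The image $C'$ of $C$ in $\Spec S'$ is smooth. Blow up the successive centres of $E'$ until $E'$ appears. Then $E'$ meets the rest of the total transform of $C'$ in at most two points, one of which leads to $C'$. At any other point $\iota=1$. Indeed, general curvettes of all exceptional curves miss that point, and by unimodularity their orders along $E'$ generate $\bZ$.

Thus at most one point of $E$ off the strict transform of $C$ has $\iota>1$. For $E=E_i$, the assertion follows from (iii).

\emph{Step 2: congruences modulo $l$.}
The group $\mu_l$ acts on the resolution and preserves each component. It has a fixed point on each $L_i$ away from the other components, and its order is prime to $p$. So we may choose the $h_i$ homogeneous. After changing the sign of the grading, we have $\deg h_0=1$ and $\deg h_1=-1$.

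The group fixes three points of $E_i$, hence acts trivially on $E_i$. Therefore there is $\tau_i\in\bZ/l\bZ$ with $\deg h=\tau_i\ord_{E_i}h$ for all homogeneous $h\neq0$. By (ii) and induction,
\begin{equation}\label{eq:cong}
\deg h_{i+1}=-\rho_i,\qquad b_i\equiv-\rho_{i-1}\rho_i\pmod l .
\end{equation}
Similarly, let $\tau$ be the weight of a uniformizer of the normalization of $C$. Then $\tau\rho_g=\deg h_0=1$ and $\tau p^{M-a}=\deg f_2=p^a\rho_g$. Hence
\begin{equation}\label{eq:square}
p^M\equiv(p^a\rho_g)^2\pmod l .
\end{equation}

\emph{Step 3: a bound.}
Put $q_0=1$. Put $q_i=n_iq_{i-1}$ if $n_i$ is a power of $p$, and $q_i=b_i/q_{i-1}$ otherwise. By Step 1, (i) and \eqref{eq:cong}, induction shows that $q_i$ is a power of $p$ with
\[ 1\leq q_i\leq b_i,\qquad \rho_i\equiv\pm q_i\pmod l. \]

We claim that $q_g\leq p^{M-a}$. The number $p^{M-a}$ lies in the semigroup of $C$. If every $n_i$ is a power of $p$, then $q_g=\beta_0$ and the claim is clear. Otherwise let $j$ be the largest index such that $n_j$ is not a power of $p$. Then $q_g\leq b_j\rho_g/\rho_j=\beta_j$. The generators $\beta_0,\dots,\beta_{j-1}$ are divisible by $n_j$, and $p^{M-a}$ is not. So $p^{M-a}\geq\beta_j$, which proves the claim.

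Now \eqref{eq:square} reads $p^M\equiv p^{2c}$ modulo $l$, with $0\leq c\leq M$. Hence $o$ divides the odd number $|M-2c|$, which is at most $M$.
\end{proof}

\subsection{Determination of the degrees}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By \cite{Art77}, the only at most RDP with group $G$ and smooth universal covering is $B_0=k[[u,v]]^G$, where $G\subset\mathrm{SL}_2(k)$. The others form the chains $A_{lp^e-1}$ and $D_{lp^e+2}$ with $p\nmid l$. Each chain starts at $B_0$, and its consecutive members are joined by coverings of degree $p$. There are two chains for the same group only when $G$ is cyclic of order $4$, and they meet at $A_3=D_3$.

\emph{Existence.} Following the chains gives a covering of degree $p^d$, and composing with Frobenius raises $n$ by $2$. If $G$ is cyclic and acts diagonally, then $k[[u,v]]^G\supset k[[u,v^{p^o}]]^G$ has type $(B_0,B_0)$ and degree $p^o$. Inserting it between the paths from $B$ and $B'$ to $B_0$ gives $n=e+e'+o$.

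\emph{Necessity in (1).} Apply Lemma \ref{lem:short} to the universal coverings. It gives $n\geq|e-e'|$ in all cases. Suppose one of $B,B'$ is of type $A$ and the other of type $D$. A generator of $G$ preserves the two axes of the universal covering $xy=z^{p^j}$ in type $A$, and interchanges them in type $D$. So it acts by $1$ on one class group and by $-1$ on the other. These groups have odd order, so the equivariant pullback is zero. Lemma \ref{lem:short} then gives $n\geq e+e'$.

\emph{Necessity in (2).} Lemma \ref{lem:short} gives $n\geq e+e'+1$. Composing with the two paths, we obtain a covering of type $(B_0,B_0)$ whose degree $p^{n+e+e'}$ is not a square. It lifts to an equivariant covering $S\supset S'$ of smooth rings.

Suppose $G$ is not cyclic. Then $G$ has no fixed point on the exceptional curve $E$ of the blow-up of the closed point of $\Spec S$. So $E$ is the only $G$-invariant exceptional prime divisor over $S$. It must therefore correspond to the analogous curve $E'$ over $S'$. Thus the covering extends to a finite morphism between the blow-ups, and $E'$ pulls back to $cE$ for some integer $c$. Comparing self-intersections gives $c^2=p^{n+e+e'}$, a contradiction.

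So $G$ is cyclic, and $o$ is odd by Lemma \ref{lem:odd} applied to the covering of type $(B_0,B_0)$. If $o=1$ there is nothing more to prove. If $o>1$, then $|G|\neq4$, so $B$ and $B'$ are both of type $A$. By duality we may assume $e\leq e'$. Composing with the path from $B_0$ to $B$ gives a covering of type $(B_0,B')$ and degree $p^{n+e}$. Lemma \ref{lem:odd} yields $n+e-e'\geq o$, as required.
\end{proof}

\end{document}
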